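\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\nat}{\mathbb N}
\newcommand{\net}{\mathcal N}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\up}{{\uparrow}}
\newcommand{\call}{\mathsf{call}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\pulse}{\mathsf{pulse}}
\newcommand{\lp}{\mathsf{loop}}

\title{{\bf Universality of Petri Nets over One Letter\\ and over Bounded Languages}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We determine the complexity of the universality problem for coverability languages of Petri nets over a one-letter alphabet. The problem asks whether a net has a covering run of every length. Over arbitrary alphabets universality is not primitive recursive, and even over one letter the shortest rejected word can have Ackermannian length. We show that the one-letter problem is nevertheless elementary, and that it is complete for coN2EXP, the complement of nondeterministic doubly exponential time. We extend the upper bound to the inclusion of a bounded regular language in the language of a net. A trichotomy follows: for a fixed regular language~$R$, deciding whether a given net accepts all words of $R$ is in polynomial time if $R$ is finite, coN2EXP-complete if $R$ is infinite and bounded, and Ackermann-hard otherwise. For a fixed and sufficiently large number of places, the middle case is coNP-complete with unary numbers and coNEXP-complete with binary numbers.
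\end{abstract}

\section{Introduction}

Petri nets are a standard model of concurrent systems with unbounded resources. When the transitions are labeled by letters, a net defines a language, which consists of the labels of the runs that cover a final marking. Emptiness of this language is the coverability problem, which is EXPSPACE-complete~\cite{Lipton76,Rackoff78}.

The dual question is universality, or more generally whether a net accepts all words of a regular specification. It is decidable by a well-quasi-ordering argument~\cite{JEM99}, but it is Ackermann-hard already for nets with one counter~\cite{HT18}. Elementary bounds are known under restrictions. Universality is EXPSPACE-complete for unambiguous vector addition systems~\cite{CFH20}. For one counter and one letter, it is coNP-complete with unary updates, and in $\text{coNP}^{\text{NP}}$ with binary updates~\cite{ABHT20}.

These results leave open the case of one letter and several counters. One-letter Petri net languages are regular~\cite{HJ94}, but their automata can have Ackermannian size (Remark~\ref{rmk:long}). To our knowledge, no elementary upper bound was known for their universality, and no lower bound beyond the EXPSPACE-hardness inherited from coverability. The same question arises for \emph{bounded} specifications, that is, subsets of $w_1^* \cdots w_k^*$ for some words $w_1,\dots,w_k$. Boundedness is a common restriction in the verification of infinite-state systems~\cite{EGM12}.

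\paragraph*{Contributions}
We show that universality over one letter is coN2EXP-complete (Theorem~\ref{theo:one}), where N2EXP is the class of problems solvable by a nondeterministic algorithm in time $2^{2^{p(n)}}$ for a polynomial $p$. The algorithm does not search for a rejected word. It guesses a residue class in which all sufficiently long words are rejected, and verifies the guess on short runs only. The bounds on these runs come from results of Rackoff~\cite{Rackoff78} and Leroux~\cite{Leroux19}.

The lower bound encodes truth assignments by residues modulo primes, following Stockmeyer and Meyer~\cite{SM73}. Residues modulo exponentially many primes are used in~\cite{GLRSS20}, and here we need doubly exponentially many. Since every transition counts in the length of a run, the net has to measure doubly exponential durations exactly. We achieve this with a variant of Lipton's construction~\cite{Lipton76} in which all successful runs have the same length.

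In Section~\ref{sec:bounded} we extend the result to bounded regular languages, and in Section~\ref{sec:fixed} we consider nets with a fixed number of places. In Section~\ref{sec:unbounded} we combine our bounds with the hardness result of~\cite{HT18}, and conclude that inclusion of a fixed regular language is elementary exactly when the language is bounded.

\section{Universality over One Letter}\label{sec:one}

\subsection{Nets and languages}

A \emph{Petri net} with $d$ places is a tuple $\net = \langle \Sigma, T, I, F\rangle$, where $\Sigma$ is a finite alphabet, $T \subseteq \nat^d \times \Sigma \times \nat^d$ is a finite set of transitions, and $I,F \subseteq \nat^d$ are finite sets of initial and final markings. We assume $d \geq 2$, and numbers are written in binary unless stated otherwise. A transition $(t^-,a,t^+)$ leads from every marking $x \geq t^-$ to $x - t^- + t^+$, and has label $a$. There are no silent transitions. A \emph{run} is a finite sequence of consecutive such steps. Runs are monotone: a sequence of transitions that can be fired from $x$ can be fired from every $x' \geq x$, with the same effect.

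Let $\up F = \{y \mid y \geq x \text{ for some } x \in F\}$. The \emph{language} $L(\net)$ is the set of labels of the runs from $I$ to $\up F$, and $\net$ is \emph{universal} if $L(\net) = \Sigma^*$. An upward-closed set $U \subseteq \nat^d$ is represented by its minimal elements, and its \emph{norm} is their largest entry ($0$ if $U$ is empty). We denote by $\Pre_w(U)$ the set of markings from which a run with label $w$ leads to $U$. If $\Sigma = \{a\}$, we identify $a^k$ with $k$, and we write $\Pre^k$ for $\Pre_{a^k}$.

Our lower bounds use \emph{vector addition systems with states} (VASS). A VASS is a finite automaton whose transitions add integer vectors to a tuple of counters. The counters start at zero and must remain nonnegative, and acceptance is by state. A VASS with $c$ counters and states $1,\dots,s$ is a Petri net with $c+2$ places, where the last two places hold $(i,s-i)$ in state $i$. We allow several initial states, so that unions are immediate. They can be replaced by a single one as for finite automata.

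\begin{remark}\label{rmk:long}
There are terminating nets whose longest run has Ackermannian length, such as the weak computers of~\cite{MM81}. Over one letter and with $F = \{0\}$, such a net accepts a finite initial segment of $\nat$. Hence the length of a shortest rejected word has no primitive recursive bound.
\end{remark}

We use two known results. There is an integer function $E(d) = 2^{O(d \log d)}$ such that the following hold in every net with $d$ places whose transitions have entries at most $m$, where $m \geq 2$.
\begin{itemize}
\item[(R)] If the entries of $y$ are at most $m$ and some run leads from $x$ to $\up\{y\}$, then there is such a run of length at most $m^{E(d)}$~\cite{Rackoff78,RY86}.
\item[(L)] If $x$ and $y$ are reachable from each other, then there is a run from $x$ to $y$ of length at most $\lVert y-x\rVert_1 \cdot m^{E(d)}$~\cite{Leroux19}.
\end{itemize}
Note that neither bound depends on the size of $x$, or on the number of transitions.

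\subsection{Complexity}

In this subsection all nets are over one letter. A \emph{lasso of type $(k,\ell)$} from $x$ to an upward-closed set $U$ is a run of length $k$ from $x$ to $U$ that visits a marking $y$, together with a run of length $\ell \geq 1$ from $y$ to some $y' \geq y$. By monotonicity, it shows that $x \in \Pre^{k+j\ell}(U)$ for all $j \geq 0$.

Intuitively, lassos of small type account for all but finitely many accepted lengths. The remaining lengths may be huge, but they cannot make a net universal, because a residue class missed by the small lassos is infinite. To formalize this, let $M \geq 2$ bound the entries of the transitions and the norm of $U$, and let
$$B = M^{e}, \qquad\text{where } e = (E(d)+d+2)\cdot E(d+4) = 2^{O(d\log d)}.$$
For $z \in \nat$, define the set $\Core_z(U)$ as follows:
\begin{itemize}
\item if $z < B$, then $\Core_z(U) = \Pre^z(U)$;
\item if $z \geq B$, then $\Core_z(U)$ is the set of markings from which there is a lasso to $U$ of some type $(k,\ell)$ with $k,\ell \leq B$ and $k \equiv z \pmod{\ell}$.
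\end{itemize}

\begin{theorem}\label{theo:one}
The universality problem for Petri nets over one letter is coN2EXP-complete. The lower bound holds for VASS with updates in $\{-2,\dots,2\}$.
\end{theorem}

\begin{proof}
The proof is based on Lemmas~\ref{lem:core}, \ref{lem:primes} and~\ref{lem:clock} below.

{\bf Upper bound}.
Let $U = \up F$. By Lemma~\ref{lem:core}, the net is not universal if and only if $I \cap \Core_z(U) = \emptyset$ for some $z < B + B!$. We guess $z$, which has $O(B \log B)$ bits, and compute $\Core_z(U)$. The running time is polynomial in $B^d$ and in the size of the net, thus doubly exponential.

{\bf Lower bound}.
Let $K$ be accepted in nondeterministic time $2^{s(n)}$, where $s(n) = 2^{p(n)}$ for a polynomial $p(n) > n$. Given a word $w$, let $W$ and $c$ be given by Lemma~\ref{lem:primes}. Choose $n = p(\lvert w\rvert) + O(1)$ such that $N = 2^{2^n-1} \geq 2^{c \cdot s(\lvert w\rvert)}$, and let $V$, $C$ and $D$ be given by Lemma~\ref{lem:clock}. If $w \notin K$, then $L(W[N]) = \nat$, and therefore $L(V) = \nat$. If $w \in K$, then $W[N]$ rejects infinitely many numbers $k$. Since $D$ is finite, $V$ rejects $Ck$ for some of them. Hence $V$ is universal if and only if $w \notin K$.
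\end{proof}

We first present the lemma used in the upper bound. It is stated for an arbitrary finite set of initial markings, as needed in Section~\ref{sec:bounded}.

\begin{lemma}\label{lem:core}
For every finite set $X$ of markings, the following are equivalent:
\begin{itemize}
\item[$(i)$] $X \cap \Pre^z(U) \neq \emptyset$ for all $z \in \nat$;
\item[$(ii)$] $X \cap \Core_z(U) \neq \emptyset$ for all $z < B + B!$.
\end{itemize}
Moreover, for $z < B + B!$ the set $\Core_z(U)$ is upward-closed, has norm at most $B^4$, and can be computed in time polynomial in $B^d$ and $\lvert T\rvert$.
\end{lemma}

\begin{proof}
By definition $\Core_z(U) \subseteq \Pre^z(U)$, and for $z \geq B$ the set $\Core_z(U)$ depends only on $z$ modulo $B!$. Hence $(ii)$ implies $(i)$. We prove the converse in three steps.

{\bf Short loops}.
We show that if a nonempty run leads from $y$ to $\up\{y\}$, then there is such a run of length at most $M^{E(d)+d+1}$.

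Let $y_1$ be the marking after the first step of the run. Extend the net with $d$ transitions, each of which removes one token from one place. In the extended net $y$ and $y_1$ are reachable from each other, and $\lVert y-y_1\rVert_1 \leq dM$. By (L), there is a run from $y_1$ to $y$ of length at most $d M^{E(d)+1}$. Deleting the new transitions from it gives, by monotonicity, a run of the original net from $y_1$ to $\up\{y\}$. Together with the first step, its length is at most $1 + dM^{E(d)+1} \leq M^{E(d)+d+1}$.

{\bf Short lassos}.
We show that for every marking $x$ there is a number $z_x$ such that
\begin{equation}\label{eq:large}
z \geq z_x \ \text{ and } \ x \in \Pre^z(U) \quad\text{imply}\quad x \in \Core_z(U).
\end{equation}
By the lemmas of K\"onig and Dickson, there is $z_x \geq B$ such that every run of length at least $z_x$ from $x$ visits a marking $y$ and, strictly later, a marking $y' \geq y$. Consider a run of length $z \geq z_x$ from $x$ to $U$, such a marking $y$ on it, and a minimal element $u$ of $U$ covered at its end. By the first step, some sequence $\lambda$ of transitions with nonnegative effect and length $1 \leq \ell \leq M^{E(d)+d+1}$ can be fired from $y$. Let $h \leq y$ be the least marking from which $\lambda$ can be fired. Its entries are at most $M\ell$.

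We construct a net with four more places. Two of them hold $(r,\ell-r)$, where $0 \leq r < \ell$ is the number of steps modulo $\ell$. To maintain them, each transition is replaced by $\ell$ copies, one for each value of $r$. The other two places initially hold $(1,0)$. One additional transition changes them to $(0,1)$, consumes and produces $h$, and leaves $r$ unchanged. The target marking requires $u$ in the original places, the residue $r = z \bmod \ell$, and $(0,1)$ in the last two places. All entries of the transitions and of the target are at most $M\ell$.

The given run, with the additional transition fired at $y$, covers the target. By (R), so does a run of length at most $(M\ell)^{E(d+4)} \leq B$. In the original net, we obtain a run from $x$ to $U$ of length $k \leq B$ with $k \equiv z \pmod \ell$, which visits a marking above $h$. With $\lambda$ it forms a lasso of type $(k,\ell)$, which proves~\eqref{eq:large}.

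{\bf From $(i)$ to $(ii)$}.
For $z < B$ there is nothing to prove. For $z \geq B$, choose $z' \equiv z \pmod{B!}$ such that $z' \geq z_x$ for all $x \in X$, which is possible since $X$ is finite. By $(i)$, some $x \in X$ belongs to $\Pre^{z'}(U)$. By~\eqref{eq:large}, it belongs to $\Core_{z'}(U) = \Core_z(U)$.

{\bf Computation}.
The set $\Core_z(U)$ is upward-closed by monotonicity. Membership of $x$ is witnessed by runs from $x$ of length at most $2B$. They remain witnesses if every entry of $x$ larger than $M+2MB$ is lowered to this value, since such a place then keeps at least $M$ tokens. Hence the norm is at most $M+2MB \leq B^4$. The witnesses for the minimal elements stay in the box $\{0,\dots,M+4MB\}^d$. By dynamic programming we compute, for each $j \leq B$, the pairs of markings connected by a run of length $j$ within this box. The definition of $\Core_z(U)$ can then be checked by enumeration.
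\end{proof}

For the lower bound, we first allow one large constant. An \emph{$N$-VASS} $W$ is a VASS whose updates have entries in $\{0,\pm 1,\pm N\}$, where $N$ is a symbol. We write $W[N]$ for the VASS obtained by giving $N$ a value.

\begin{lemma}\label{lem:primes}
Let $s(n)$ be either $p(n)$ or $2^{p(n)}$ for a polynomial $p(n) > n$, and let $K$ be a language accepted in nondeterministic time $2^{s(n)}$. There are constants $c$ and $d_0$ with the following property. Given a word $w$, we can construct in polynomial time an $N$-VASS $W$ with $d_0$ counters such that for all $N \geq 2^{c\cdot s(\lvert w\rvert)}$:
\begin{itemize}
\item if $w \notin K$, then $L(W[N]) = \nat$;
\item if $w \in K$, then $\nat \setminus L(W[N])$ is infinite.
\end{itemize}
\end{lemma}

\begin{proof}
We write $s$ for $s(\lvert w\rvert)$.

{\bf Forbidden residues}.
Pad $w$ to length $2^s$ and apply the logarithmic-space reduction of the Cook--Levin theorem. We obtain a 3CNF formula $\psi$ of size $2^{O(s)}$, with nonempty clauses, that is satisfiable if and only if $w \in K$. Each clause can be computed from $w$ and its index in space $O(s)$.

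Let $p_i$ be the $i$th odd prime. A number $z \in \nat$ defines the assignment in which the $i$th variable is true if and only if $p_i$ divides $z$. By the Chinese remainder theorem, every assignment is defined by infinitely many numbers. Call a pair $(q,r)$ \emph{forbidden} if, for some clause, $q$ is the product of the distinct primes of its variables, $0 \leq r < q$, and $r$ falsifies the clause. Note that $q \geq 3$. A number $z$ falsifies $\psi$ if and only if $z \in r + q\nat$ for a forbidden pair $(q,r)$.

The primes involved are at most $2^{O(s)}$, and they can be enumerated in space $O(s)$. Thus a nondeterministic Turing machine can generate the forbidden pairs from $w$ in space $O(s)$. We apply the standard simulation of a tape by counters~\cite{FMR68}, with $w$ stored in the control states. This gives a nondeterministic counter machine $\mathcal M$ of size polynomial in $\lvert w\rvert$, with increments, decrements and zero tests on a constant number of counters, among which are $\alpha$ and $\beta$. Started with all counters zero, $\mathcal M$ can halt with $(\alpha,\beta) = (q-3,r)$ exactly when $(q,r)$ is forbidden, and it can then do so within $2^{O(s)}$ steps. Choose $c$ such that this number of steps is at most $2^{cs}/2$.

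{\bf Construction of $W$}.
The counters of $W$ are those of $\mathcal M$, two further counters $\alpha'$ and $\tau$, and a complement $\bar x$ for each of these counters $x$. To \emph{increase} $x$ means to add $1$ to $x$ and subtract $1$ from $\bar x$, and to \emph{decrease} $x$ is the opposite. A \emph{zero test} of $x$ consists of two transitions, which subtract $N$ from $\bar x$ and add it back. If $x + \bar x = N$, it succeeds exactly when $x = 0$. The main component of $W$ has four phases.
\begin{enumerate}
\item One transition adds $N$ to all complements.
\item The machine $\mathcal M$ is simulated until it halts, and every transition of the simulation also increases $\tau$. Then a self-loop increases $\tau$, and a last transition subtracts $N$ from $\tau$. This requires $\tau = N$, so the phase has exactly $N+1$ steps. It can end with $(\alpha,\beta) = (q-3,r)$ exactly for the forbidden pairs.
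\item A self-loop decreases $\beta$, and then a transition subtracts $N$ from $\bar\beta$ and enters a state $f$. This takes exactly $r+1$ steps.
\item From $f$, a transition with zero update is followed by a self-loop that decreases $\alpha$ and increases $\alpha'$, and then by a zero test of $\alpha$ that enters a state $f'$. A copy of this path with $\alpha$ and $\alpha'$ exchanged leads from $f'$ to $f$. Each passage takes exactly $1+(q-3)+2 = q$ steps.
\end{enumerate}
The accepting states are $f$ and $f'$. Hence the main component accepts exactly the numbers $N+3+z$ such that $z$ falsifies $\psi$.

A second component, with all states accepting, adds $N$ to a counter twice and then subtracts $1$ from it in a self-loop. It accepts $\{0,\dots,2N+2\}$. If $\psi$ is unsatisfiable, then the two components together accept every number. Otherwise they reject $N+3+z$ for all large $z$ that satisfy $\psi$.
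\end{proof}

The next lemma removes the large constant by slowing down all transitions by the same factor.

\begin{lemma}\label{lem:clock}
Given an $N$-VASS $W$ and a number $n \geq 1$ in unary, let $N = 2^{2^n-1}$. We can construct in polynomial time a VASS $V$ with updates in $\{-2,\dots,2\}$ such that
$$L(V) = \{Ck \mid k \in L(W[N])\} \,\cup\, \{k > C \mid C \text{ does not divide } k\} \,\cup\, D$$
for some integer $C \geq 2$ and some finite set $D \supseteq \{0,\dots,C\}$.
\end{lemma}

\begin{proof}
Let $N_i = 2^{2^i-1}$, so that $N_0 = 1$ and $N_i = 2N_{i-1}^2$.

{\bf The pulse generator}.
We define VASS $G_0,\dots,G_n$, where $G_i$ has distinguished states $\call_i$, $\pulse_i$ and $\ret_i$. The VASS $G_0$ has the two states $\call_0 = \pulse_0$ and $\ret_0$, and no transitions. We obtain $G_i$ from $G_{i-1}$ by adding counters $x_i,y_i,f_i,e_i,g_i$, states $\call_i,\lp_i,\pulse_i,\ret_i$, and the following transitions. Each dot is a fresh state, and $x{+}k$ denotes the addition of $k$ to $x$.
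\begin{itemize}
\item \emph{Fill:} $\call_i \xrightarrow{f_i+1} \call_{i-1}$, \ $\ret_{i-1} \xrightarrow{f_i-1} \lp_i$, \ and
$$\pulse_{i-1} \xrightarrow{f_i-1} \cdot \xrightarrow{f_i+1,\ x_i+2} \ret_0.$$
\item \emph{Emit:} $\lp_i \xrightarrow{e_i+1,\ x_i-1,\ y_i+1} \call_{i-1}$, \ $\ret_{i-1} \xrightarrow{e_i-1} \lp_i$, \ and
$$\pulse_{i-1} \xrightarrow{e_i-1} \cdot \xrightarrow{e_i+1} \pulse_i.$$
\item \emph{Check:} $\lp_i \xrightarrow{g_i+1} \call_{i-1}$, \ $\ret_{i-1} \xrightarrow{g_i-1} \ret_i$, \ and
$$\pulse_{i-1} \xrightarrow{g_i-1} \cdot \xrightarrow{g_i+1,\ y_i-2} \ret_0.$$
\end{itemize}
In $G_i$ no transition leaves $\pulse_i$ or $\ret_i$. Let $G_i^+$ be $G_i$ with one more transition $\pulse_i \to \ret_0$ with zero update, whose occurrences we call \emph{pulses}. We claim that $G_i^+$ has finitely many runs from $\call_i$ with all counters zero, that exactly one of them reaches $\ret_i$, and that this run has $N_i$ pulses and ends with all counters zero.

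The claim is clear for $i=0$. For $i \geq 1$, a run of $G_i^+$ makes successive calls to $G_{i-1}$, each from $\call_{i-1}$ to $\ret_{i-1}$, and the last call may be unfinished. On entering a call, exactly one of $f_i,e_i,g_i$ is set to $1$. This counter determines a unique path from $\pulse_{i-1}$ to $\ret_0$, which restores it and does not affect the counters of $G_{i-1}$. Thus each call is a run of $G_{i-1}^+$ in which the pulses are replaced by this path. By induction, a completed call takes the path $N_{i-1}$ times and leaves the counters of $G_{i-1}$ at zero for the next call.

The first call (Fill) sets $x_i$ to $2N_{i-1}$. It is followed by $j \leq 2N_{i-1}$ calls of kind Emit, after which $y_i = j$, and then by one call of kind Check. Hence there are finitely many runs. The last call subtracts $2N_{i-1}$ from $y_i$, so it can be completed if and only if $j = 2N_{i-1}$. The resulting run is unique, ends with all counters zero, and has $j \cdot N_{i-1} = N_i$ pulses. This proves the claim.

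{\bf Simulation of $W$}.
The first component of $V$ has the states and counters of $W$ and of one copy of $G_n$. Its initial and accepting states are those of $W$. Consider a transition $\rho$ of $W$ from $q$ to $q'$, and write its update as $u + Nv$, where $u$ and $v$ have entries in $\{0,\pm1\}$ and disjoint supports. We replace $\rho$ by a fresh counter $b_\rho$ and the transitions
$$q \xrightarrow{b_\rho+1,\ u} \call_n, \qquad
\pulse_n \xrightarrow{b_\rho-1} \cdot \xrightarrow{b_\rho+1,\ v} \ret_0, \qquad
\ret_n \xrightarrow{b_\rho-1} q'.$$
By the claim, between two consecutive visits to states of $W$, a run selects a transition $\rho$, adds $u$ once and $v$ exactly $N$ times, and returns all auxiliary counters to zero. Each counter of $W$ varies monotonically in the meantime, so this is possible if and only if $\rho$ is enabled in $W[N]$. The number of steps is $C = \ell_n + N + 2$, where $\ell_n$ is the length of the unique run of $G_n^+$ to $\ret_n$. It does not depend on $\rho$. Hence this component accepts $\{Ck \mid k \in L(W[N])\}$.

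{\bf The other lengths}.
The second component first simulates a self-loop with zero update as above, which takes $jC$ steps for an arbitrary $j \geq 0$. Then it simulates one more transition with zero update, using a separate copy of $G_n$, and each step of this last simulation also adds $1$ to a fresh counter. The counter then holds exactly $C$. Finally, a transition subtracts $2$ from it and enters the only accepting state, where a self-loop subtracts $1$. The accepted lengths are $jC + C + k$ with $j \geq 0$ and $1 \leq k \leq C-1$.

The third component simulates a single transition with zero update between two distinct states, and all its states are accepting. Its language $D$ contains $\{0,\dots,C\}$, and it is finite by the claim. The VASS $V$ is the union of the three components. It has polynomial size because $G_n$ has $O(n)$ states, counters and transitions.
\end{proof}

\section{Extension to Bounded Languages}\label{sec:bounded}

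We now consider arbitrary alphabets. A finite automaton is \emph{flat} if each state lies on at most one simple cycle. A regular language is bounded if and only if it is accepted by a flat automaton~\cite{GS66}.

The algorithm treats the cycles one at a time, starting with the last. The set of markings reached before a cycle can be arbitrarily large, but it is finite for each prefix, and the bounds of Lemma~\ref{lem:core} do not depend on it.

\begin{theorem}\label{theo:bounded}
Given a flat automaton $A$ and a Petri net $\net$, deciding whether $L(A) \subseteq L(\net)$ is coN2EXP-complete. The lower bound holds for every fixed $A$ with an infinite language.
\end{theorem}

\begin{proof}
{\bf Upper bound}.
Each strongly connected component of $A$ is a single state without transition or a simple cycle. Therefore $L(A)$ is a finite union of \emph{schemes}
$$S = u_0\, w_1^*\, u_1 \cdots w_k^*\, u_k,$$
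where the $w_i$ are nonempty. There is one scheme for each simple accepting path, obtained by inserting a cycle where the path enters its component. The total length $n$ of the words in a scheme is at most twice the number of states. To show non-inclusion, we first guess a scheme $S$.

Let $m \geq 2$ bound the entries of $T$ and $F$. For a nonempty word $w$, define a one-letter net whose steps are the runs with label $w$. For each sequence of transitions with label $w$, it has a transition that consumes the least marking from which the sequence can be fired, and produces the marking then reached. All entries are at most $m\lvert w\rvert$. These transitions can be computed letter by letter, discarding duplicates. We write $\Core^w_z$ for the cores in this net.

Say that a language $R$ \emph{leads to} an upward-closed set $U$ if $I \cap \Pre_v(U) \neq \emptyset$ for all $v \in R$. We use two equivalences:
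\begin{itemize}
\item $Ru$ leads to $U$ if and only if $R$ leads to $\Pre_u(U)$;
\item $Rw^*$ leads to $U$ if and only if $R$ leads to $\Core^w_z(U)$ for all $z < B+B!$.
\end{itemize}
The first is immediate. For the second, apply Lemma~\ref{lem:core}, for each $v \in R$, to the finite set $X$ of markings reached from $I$ by runs with label $v$. The number $B$ and the cores are the same for all $v$.

The algorithm computes $U_k = \Pre_{u_k}(\up F)$. For $i = k,\dots,1$, it guesses $z_i < B_i + B_i!$ and computes
$$U_{i-1} = \Pre_{u_{i-1}}\bigl(\Core^{w_i}_{z_i}(U_i)\bigr),$$
where the core is taken with the parameters $M_i$ and $B_i$ given by
$$M_k = m(n+1), \qquad B_i = M_i^{\,e}, \qquad M_{i-1} = B_i^{\,5}.$$
These parameters are valid. Indeed $M_i \geq mn$, and $\Pre_u$ increases the norm by at most $m\lvert u\rvert$. Thus $U_k$ has norm at most $M_k$, and $U_{i-1}$ has norm at most $B_i^4 + mn \leq M_{i-1}$. By the two equivalences, $S \not\subseteq L(\net)$ if and only if some sequence of guesses gives $I \cap U_0 = \emptyset$.

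The running time is polynomial in the input size and in $M_0^{\,d}$, where
\begin{equation}\label{eq:bound}
M_0 = \bigl(m(n+1)\bigr)^{(5e)^k}.
\end{equation}
Since $(5e)^k = 2^{O(kd\log d)}$, this is doubly exponential.

{\bf Lower bound}.
An infinite regular language $R$ contains $uw^*v$ for some words $u,w,v$ with $w$ nonempty. Given a one-letter VASS $V$, replace each transition by a path with label $w$ whose first step carries the update. Add a path with label $u$ before the initial states, and a path with label $v$ after the accepting states. Take the union with a finite automaton for $R \setminus uw^*v$. The result accepts
$$(R \setminus uw^*v) \cup \{uw^kv \mid k \in L(V)\},$$
which contains $R$ if and only if $V$ is universal. We conclude by Theorem~\ref{theo:one}.
\end{proof}

\section{Fixed Number of Places}\label{sec:fixed}

The pulse generator needs an unbounded number of counters. If the number of places is fixed, then the complexity drops by one or two exponentials, depending on the encoding of numbers. The next result applies in particular to $R = a^*$.

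\begin{theorem}\label{theo:fixed}
There is a constant $d_1$ such that, for every infinite bounded regular language $R$, deciding whether $R \subseteq L(\net)$ for nets with $d$ places is:
\begin{itemize}
\item coNP-complete for every fixed $d \geq 2$, if numbers are written in unary;
\item coNEXP-complete for every fixed $d \geq d_1$, if numbers are written in binary.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf Upper bounds}.
If $R$ and $d$ are fixed, then the bound~\eqref{eq:bound} is polynomial in $m$.

{\bf Lower bounds}.
The reduction in Theorem~\ref{theo:bounded} adds no counter, so it suffices to consider $R = a^*$. Universality of finite automata over one letter is coNP-hard~\cite{SM73}, and they are VASS without counters, hence nets with two places. For binary numbers, apply Lemma~\ref{lem:primes} to a fixed NEXP-complete language $K$, with $s$ a polynomial. The number $N = 2^{c\cdot s(\lvert w\rvert)}$ has polynomially many bits, and $W[N]$ is universal if and only if $w \notin K$. Thus we can take $d_1 = d_0+2$.
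\end{proof}

\section{Arbitrary Regular Languages}\label{sec:unbounded}

The elementary upper bound does not extend to any unbounded regular language. This follows from the result of Hofman and Totzke that universality is Ackermann-hard for VASS with one counter, a given initial counter value, and all states accepting~\cite{HT18}.

\begin{theorem}\label{theo:trichotomy}
Let $R$ be a fixed regular language. Deciding whether $R \subseteq L(\net)$ for a given Petri net $\net$ is:
\begin{itemize}
\item in polynomial time if $R$ is finite;
\item coN2EXP-complete if $R$ is infinite and bounded;
\item Ackermann-hard if $R$ is not bounded.
\end{itemize}
\end{theorem}

\begin{proof}
If $R$ is finite, then it suffices to enumerate the runs up to a constant length. The second case is Theorem~\ref{theo:bounded}.

If $R$ is not bounded, then a deterministic automaton for $R$ without useless states is not flat. Hence some state lies on two cycles whose labels $x$ and $y$ begin with different letters. The words $xy$ and $yx$ are distinct and of equal length, and $R$ contains $u\{xy,yx\}^*v$ for some words $u$ and $v$.

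Let $V$ be an instance of the problem of~\cite{HT18} over an alphabet $\Gamma$. Encode the letters of $\Gamma$ by distinct words of $\{xy,yx\}^{\lvert\Gamma\rvert}$, which defines an injective morphism $\gamma$. The language $R' = u\,\gamma(\Gamma^*)\,v$ is contained in $R$. Since $u$ and $v$ are fixed, it has a deterministic automaton of polynomial size, and so does $R \setminus R'$. As in Theorem~\ref{theo:bounded}, we construct in polynomial time a net that accepts $(R \setminus R') \cup u\,\gamma(L(V))\,v$. This language contains $R$ if and only if $V$ is universal.
\end{proof}

\section{Conclusion}

Universality of Petri nets is coN2EXP-complete over one letter and over every infinite bounded regular language, although the shortest counterexample has no primitive recursive bound. Two questions remain. First, we have not optimized the constant $d_1$ in Theorem~\ref{theo:fixed}, and our lower bound does not cover VASS with very few binary counters. Second, the upper bound uses the absence of silent transitions, both to obtain finitely many markings after each prefix and to find a loop in every long run. With silent transitions, a net can accumulate tokens silently and then spend them on letters. It would be interesting to know whether the problem remains in coN2EXP in this setting.

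\end{document}
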